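\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\LO}{\mathsf{L}}
\newcommand{\RO}{\mathsf{R}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\LM}{L_{\tau}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

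\title[Almost-holomorphic orthogonal modular forms]{Short proofs for theta lifts and constant terms of almost-holomorphic orthogonal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give direct proofs of the two basic theorems in the theory of orthogonal quasimodular forms of Oberdieck and Williams: (i) the weight--depth criterion for a theta lift to be almost-holomorphic, and (ii) the bijectivity of the constant-term map. The first is obtained from one identity for Hermite polynomials and an integration by parts. The second is reduced to the fact that a polynomial which vanishes on a lattice is zero. The argument also corrects the criterion: for an input of depth $d$ and a lift of weight $k$, the sharp inequality is $k>d$ rather than $k\geq 2d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The theory of quasimodular forms for $\mathrm{O}(2,n)$ set up by Oberdieck and Williams \cite{OW} rests on two theorems. One identifies quasimodular forms with almost-holomorphic modular forms. The other produces such forms as theta lifts. This note contains short proofs of both, which use the definitions of \cite{OW} but none of its results.

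\subsection{Constant terms and theta lifts}
Let $M$ be an even lattice of signature $(2,n)$, $n\geq1$, and let $\Gamma\subset\mathrm{O}^+(M)$ have finite index. In the tube domain at a zero-dimensional cusp, an almost-holomorphic modular form is a polynomial with holomorphic coefficients in the components of $\nu=\partial\log\mathrm{Im}(z)^2$. The constant terms of these polynomials are called quasimodular forms. The following is \cite[Theorem 1.1]{OW}.

\begin{thm}[Theorem~\ref{thm:ct}]\label{intro:ct}
In every weight $k$ and rank $s$, taking the constant term is an isomorphism
$\ct:\mathsf{AHMod}_{k,s}(\Gamma)\to\mathsf{QMod}_{k,s}(\Gamma)$.
\end{thm}

Now let $k\geq0$ be an integer and let
\begin{equation}\label{eq:F}
F(\tau)=\sum_{t=0}^dF_t(\tau)\,y^{-t},\qquad F_d\neq0,\quad \tau=x+iy,
\end{equation}
transform with weight $k+1-\frac n2$ under the Weil representation of $M$. The $F_t$ are holomorphic on the upper half-plane and may have a pole at $\infty$. We call $d$ the depth of $F$, and write $\LM=-2iy^2\partial/\partial\overline\tau$ for the Maa{\ss} lowering operator. The regularized theta lift $\Lift(F)$ transforms with weight $k$ under the discriminant kernel of $M$.

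\begin{thm}[Section~\ref{subsec:criterion}]\label{thm:lift}\leavevmode
\begin{enumerate}
\item[(a)] If $k>d$, then $\Lift(F)$ is a logarithmic almost-holomorphic modular form of weight $k$ and depth at most $\min(2d,k)$. In particular, this holds if $k\geq2d>0$.
\item[(b)] For $k>2d>0$ the depth equals $2d$ if and only if $\Lift(\LM^dF)\neq0$. For $k=2d>0$ it equals $2d$ if and only if the coefficient of $q^0\mathfrak e_0$ in $F_d$ is non-zero.
\item[(c)] If $M$ splits a hyperbolic plane, $d>0$ and $k\leq d$, then $\Lift(F)$ is not almost-holomorphic.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.4]{OW} with two corrections. It is stated there that $k\geq2d$ is also necessary when $M$ splits a hyperbolic plane. By (a), this is false whenever $d<k<2d$; the logarithmic singularities invoked in that proof occur only for $k\leq d$. It is also stated there that the depth is $2d$, which requires the non-vanishing in (b). Section~\ref{subsec:examples} has an example for each point.

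\subsection{The method}
In \cite{OW} the sufficiency of $k\geq2d$ is proved by induction on $d$. The inductive step uses the orthogonal raising operator, its commutator with the lowering operator $\LO$ on tensors, and an equivariance formula for the lift. The start of the induction uses Borcherds' theorem that additive lifts are meromorphic, his construction of automorphic products \cite{Borcherds}, and McGraw's theorem on rational bases.

We need none of these. We write the $m$-th power of $\LO$, applied to the theta kernel, as the $(d+1)$-st power of $\LM$ applied to another theta function. Stokes' theorem then moves $\LM^{d+1}$ onto $F$, where it gives zero. The only theorem that we quote is the transformation law of theta functions. The case $d=0$, that is, the meromorphy of the additive lift, is proved along the way.

Theorem~\ref{intro:ct} has two proofs in \cite{OW}. One uses the Borel density theorem. The other restricts to a dense family of modular curves and appeals to the corresponding theorem for $\mathrm{SL}_2$. Ours starts as the first one does, but then needs only the translations at the opposite cusp.

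\subsection{Related work}
Almost-holomorphic forms are nearly holomorphic in the sense of Shimura \cite{Shimura}, and it is his idea to treat the lowering operator as differentiation with respect to $\nu$. The formulas \eqref{eq:abc} below also go back to him; see \cite[Section 2.2]{Miyazaki}. Trading a differential operator on one side of a theta kernel for an operator on the other is a familiar technique from Kudla--Millson \cite{KM} and Bruinier--Funke \cite{BF}. The closest predecessors of our Proposition~\ref{prop:key} are the identities of Zemel \cite{Zemel}, the first-order identity behind \cite[Theorem 1.5]{OW}, and \cite[Proposition 2.3]{Miyazaki}, which relates iterated derivatives in isotropic directions to Maa{\ss} raising operators. Our description of the singularities of the lift repeats the argument of \cite[Theorem 6.2]{Borcherds}. The proof of Theorem~\ref{intro:ct} is a shortening of the first proof in \cite{OW}, which in turn follows Bloch and Okounkov \cite{BO}.

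\section{The lowering operator}
\subsection{Notation}
We write $\la-,-\ra$ for the bilinear form on $M_\BC$, $v^2=\la v,v\ra$, and $M'$ for the dual lattice. The period domain $\CD$ is one component of $\{[Z]\in\mathbb P(M_\BC):Z^2=0,\ \la Z,\overline Z\ra>0\}$. On the cone over $\CD$ put
\[
W=\overline Z/\la Z,\overline Z\ra,\qquad\text{so that}\qquad Z^2=W^2=0,\quad\la Z,W\ra=1.
\]
The bundles $\CL$ and $\CE$ have fibers $\BC Z$ and $Z^\perp/\BC Z$. Sections of $\CL^k$ are functions of degree $-k$ on the cone, and sections of $\CL^k\otimes\CE^{\otimes s}$ are $s$-linear forms on $\CE$ with values in $\CL^k$.

\subsection{Lowering in one direction}
Let $u=u(Z)\in Z^\perp$ be a locally defined holomorphic function of $[Z]$, and consider the vector field
\[
D_u=\sum_j\big(\la Z,\overline Z\ra\,u_j-\la u,\overline Z\ra\,Z_j\big)\frac{\partial}{\partial\overline Z_j}
\]
on the cone. The lowering operator of \cite[Section 4]{OW} is given on functions by $(\LO\Phi)(u)=\frac12D_u\Phi$, and it acts on a tensor through its coefficients in a holomorphic frame. The common kernel of the $D_u$ on sections of $\CL^k$ consists of the holomorphic sections. Since $D_u$ kills $\la Z,\overline Z\ra$, we have
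\begin{equation}\label{eq:DW}
D_uW=u-\la u,W\ra Z,\qquad D_vD_uW=-\la u,v\ra Z.
\end{equation}
The last expression is symmetric in $u$ and $v$, so the $D_u$ commute. Thus $\LO^m\Phi$ is a symmetric tensor, and it is determined by the values $(\LO^m\Phi)(u,\dots,u)=2^{-m}D_u^m\Phi$.

A smooth section $\Phi$ of $\CL^k\otimes\CE^{\otimes s}$ is \emph{almost-holomorphic of depth at most $m$} if $\LO^{m+1}\Phi=0$. The $\Gamma$-invariant almost-holomorphic sections form $\mathsf{AHMod}_{k,s}(\Gamma)$. (For $n\leq2$ there is also a condition at the cusps, which will play no role.) An invariant almost-holomorphic section on the complement of a divisor $\CH$ is \emph{logarithmic} if, for each local equation $h$ of $\CH$ and each $m\geq0$, the section $h^{k-m}\LO^m\Phi$ extends smoothly across $\CH$.

\section{Theta lifts}
We first prove the identity for the theta kernel, which is pure algebra. We then integrate it against $F$.

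\subsection{Theta functions}
For $\lambda\in M_\BR$ and $k\geq0$ set
\[
a=\la\lambda,Z\ra,\qquad b=\la\lambda,W\ra,\qquad p_k=b^ke^{-4\pi ab}.
\]
The projection of $\lambda$ to the positive plane spanned by $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$ has square $2ab$. Hence $4ab-\lambda^2$ is positive definite. Let $\CP$ be the space of functions of the form $(\text{polynomial in }\lambda)\cdot p_0$. With $(g^{ij})$ the inverse Gram matrix of $M$, three operators act on $\CP$:
\[
\Eu=\sum_i\lambda_i\frac{\partial}{\partial\lambda_i},\qquad
\Lambda=-\frac1{8\pi}\sum_{i,j}g^{ij}\frac{\partial^2}{\partial\lambda_i\partial\lambda_j},\qquad
\delta=\sum_iZ_i\frac{\partial}{\partial\lambda_i}.
\]
We say that $p\in\CP$ has \emph{type} $k\in\BZ$ if $(\Eu-2\Lambda)p=-(k+2)p$. Then $\Lambda p$ has type $k+2$ and $\delta p$ has type $k+1$. For $p$ of type $k$ we define
\[
\theta(p)=y^{1+k/2}\sum_{\lambda\in M'}p(\sqrt y\,\lambda)\,q^{-\lambda^2/2}\,\mathfrak e_{\lambda+M},\qquad q=e^{2\pi i\tau}.
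\]

\begin{prop}[Vign\'eras \cite{Vigneras}; for the vector-valued form see {\cite[Theorem 2.1]{ABMP}}]\label{prop:vigneras}
If $p\in\CP$ has type $k$, then $\theta(p)$ transforms with weight $-(k+1-\frac n2)$ under the dual of the Weil representation of $M$.
\end{prop}

The operator $\LM$ kills $q$ and acts on functions of $y$ as $y^2\partial/\partial y$. Since $\frac12(\Eu+k+2)p=\Lambda p$, we get
\begin{equation}\label{eq:Ltheta}
\LM\theta(p)=\theta(\Lambda p).
\end{equation}
On functions of $a$ and $b$ we have $\delta=\partial_b$ and $\Lambda=-\frac1{4\pi}\partial_a\partial_b$. As $\partial_ap_k=-4\pi p_{k+1}$, it follows that
\begin{equation}\label{eq:Lp}
\Lambda^ip_k=\delta^ip_{k+i}\qquad(i,k\geq0).
\end{equation}
In particular $\Lambda p_k=(k+1-4\pi ab)p_k$. Together with $\Eu p_k=(k-8\pi ab)p_k$, this shows that $p_k$ has type $k$.

\subsection{An identity for the kernel}
Fix $u$, write $D=D_u$, and put $c=\la\lambda,u-\la u,W\ra Z\ra$. By \eqref{eq:DW},
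\begin{equation}\label{eq:abc}
Da=0,\qquad Db=c,\qquad Dc=-u^2a.
\end{equation}
The operators $D$, $\Lambda$, $\delta$ commute with each other, because $D$ differentiates only in $\overline Z$. The vector defining $c$ has square $u^2$ and is orthogonal to $Z$ and $W$. So $\Lambda$ acts on functions of $c$ as $-\frac{u^2}{8\pi}\partial_c^2$, and
\begin{equation}\label{eq:leibniz}
\Lambda(\varphi\psi)=(\Lambda\varphi)\psi+\varphi(\Lambda\psi)\qquad\text{for }\varphi=\varphi(c),\ \psi=\psi(a,b).
\end{equation}
The Hermite polynomials $H_m=e^{-\Lambda}c^m$ satisfy the usual relations
\[
H_{m+1}=cH_m+\frac{u^2}{4\pi}\partial_cH_m,\qquad(\Eu-2\Lambda)H_m=mH_m.
\]
The first of these and \eqref{eq:abc} give $D(H_mp_0)=-4\pi a\,H_{m+1}p_0$. Therefore
\begin{equation}\label{eq:Dp}
D^mp_0=(-4\pi a)^mH_mp_0=\delta^m(H_mp_0).
\end{equation}

\begin{prop}\label{prop:key}
Let $0\leq r\leq k$ and $m\geq 0$ with $m\geq\min(k,2r-1)$. There are $g_0,\dots,g_r\in\CP$, with $g_i$ of type $k-2i$, such that
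\[
g_0=D^mp_k,\qquad\Lambda g_i=g_{i-1}\quad(1\leq i\leq r).
\]
If $m$ is odd or $m\neq k$, then all $g_i$ vanish at $\lambda=0$.
\end{prop}
\begin{proof}
Define
\begin{equation}\label{eq:g}
g_i=\sum_{0\leq j\leq\min(k-i,\,m/2)}\binom{k-i}{j}(\Lambda^jH_m)\,\delta^{m-i-j}p_{k-i-j}.
\end{equation}
Each exponent $m-i-j$ is non-negative: use $j\leq k-i$ if $m\geq k$, and $j\leq\lfloor m/2\rfloor$ if $m\geq2r-1$. By \eqref{eq:Lp}, \eqref{eq:leibniz} and \eqref{eq:Dp},
\[
\delta^kg_i=\delta^m\sum_j\binom{k-i}{j}(\Lambda^jH_m)(\Lambda^{k-i-j}p_0)=\delta^m\Lambda^{k-i}(H_mp_0)=D^m\Lambda^{k-i}p_0.
\]
The operator $\delta$ is injective on $\CP$, since it raises the degree of the polynomial factor by one. Hence $\Lambda g_i=g_{i-1}$, and $\Lambda^kp_0=\delta^kp_k$ gives $g_0=D^mp_k$.

Each term of \eqref{eq:g} is an eigenfunction of $\Eu-2\Lambda$ with eigenvalue
\[
(m-2j)-(m-i-j)-(k-i-j+2)=-(k-2i+2),
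\]
which gives the type. Finally, $\delta^{m-i-j}p_{k-i-j}$ vanishes at the origin if $m\neq k$, and $\Lambda^jH_m$ does so if $m$ is odd.
\end{proof}

\subsection{The regularized integral}
Let $F$ be as in \eqref{eq:F} and let $p$ have type $k$; for the moment we allow any $k\in\BZ$. Let $C_t(\lambda)$ be the coefficient of $q^{\lambda^2/2}\mathfrak e_{\lambda+M}$ in $F_t$. Let $\CH\subset\CD$ be the union of the hyperplanes $\lambda^\perp$ with $\lambda\neq0$ and $C_t(\lambda)\neq0$ for some $t$.

Write $(-,-)$ for the bilinear pairing on $\BC[M'/M]$ for which the $\mathfrak e_\gamma$ are orthonormal. By Proposition~\ref{prop:vigneras}, the function $(F,\theta(p))$ is invariant under $\mathrm{SL}_2(\BZ)$. Let $\CF_T$ be the standard fundamental domain cut off at height $T$, and let $d\mu=dx\,dy/y^2$. Integrating over $x$ gives
\begin{equation}\label{eq:strip}
\int_{\CF_T}(F,\theta(p))\,d\mu=\int_{\CF_1}(F,\theta(p))\,d\mu+\sum_{\lambda\in M'}\sum_{t=0}^dC_t(\lambda)\int_1^Ty^{k/2-1-t}p(\sqrt y\,\lambda)\,dy.
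\end{equation}
Only vectors with $\lambda^2$ bounded below occur here, and $C_t(\lambda)=O(e^{\epsilon\lambda^2})$ for every $\epsilon>0$. Recall that $4ab-\lambda^2$ is positive definite. So for $Z$ in a compact set, all but finitely many of the $\lambda$ that occur satisfy $ab\geq\|\lambda\|^2$, for a suitable Euclidean norm. The sum over these $\lambda$ converges uniformly as $T\to\infty$, together with all derivatives in $Z$ and $\overline Z$. Each remaining term with $\lambda\neq0$ does so locally away from $\lambda^\perp$. Consequently $\CH$ is locally finite, and if $p(0)=0$ then
\[
I(F,p)=\lim_{T\to\infty}\int_{\CF_T}(F,\theta(p))\,d\mu
\]
exists outside $\CH$.

For $k\geq0$, the kernel $\Theta_k$ of \cite{OW} satisfies $y^{k+1-n/2}\la Z,\overline Z\ra^{-k}\,\overline{\Theta_k}=\theta(p_k)$. Hence
\[
\Lift(F)=\tfrac12(-2i)^k\Phi_F,\qquad\text{where}\quad\Phi_F=I(F,p_k).
\]
If $k=0$, the term $\lambda=0$ of \eqref{eq:strip} has to be regularized as in \cite[Section 6]{Borcherds}. It contributes a constant whose value does not matter to us. By the estimates above, $\Phi_F$ may be differentiated under the integral sign outside $\CH$.

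\begin{lem}\label{lem:sing}
Near a point $Z_0$, the function $\Phi_F$ differs by a smooth function from
\[
\sum_{\substack{0\neq\lambda\in M'\\ \lambda\perp Z_0}}\Big(\sum_{t<k}\beta_tC_t(\lambda)\,a^{t-k}b^t+\sum_{t\geq k}\beta_tC_t(\lambda)\,a^{t-k}b^t\log(ab)\Big),
\]
where the sum is finite and the $\beta_t$ are non-zero constants depending only on $t$ and $k$.
\end{lem}
\begin{proof}
Only the non-zero $\lambda\perp Z_0$ can contribute a singularity to \eqref{eq:strip}. Their terms are $C_t(\lambda)b^k\int_1^\infty y^{k-1-t}e^{-wy}dy$ with $w=4\pi ab$. Up to an entire function of $w$, this integral is $(k-1-t)!\,w^{t-k}$ for $t<k$, and $-(-w)^{t-k}\log(w)/(t-k)!$ for $t\geq k$.
\end{proof}

\begin{lem}\label{lem:stokes}
Let $k\in\BZ$, let $g\in\CP$ have type $k-2$, and let $[Z]\notin\CH$. As $T\to\infty$,
\[
\int_{\CF_T}\big[(F,\theta(\Lambda g))+(\LM F,\theta(g))\big]d\mu=g(0)\sum_tC_t(0)\,T^{k/2-t}+o(1).
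\]
In particular, $I(F,\Lambda g)=-I(\LM F,g)$ if $g(0)=0$.
\end{lem}
\begin{proof}
The function $G=(F,\theta(g))$ has weight $2$, and by \eqref{eq:Ltheta} the integrand is $(\LM G)\,d\mu=-d(G\,d\tau)$. In Stokes' theorem everything cancels except the top edge, which gives
\[
\int_{-1/2}^{1/2}G(x+iT)\,dx=\sum_{\lambda,t}C_t(\lambda)\,T^{k/2-t}g(\sqrt T\lambda).
\]
The sum over $\lambda\neq0$ decays exponentially by the estimates above. For the last statement, note that $(\Lambda g)(0)=\frac k2g(0)$ by the definition of type.
\end{proof}

\subsection{The weight--depth criterion}\label{subsec:criterion}
Suppose that the functions $g_0,\dots,g_r$ of Proposition~\ref{prop:key} vanish at the origin. Applying Lemma~\ref{lem:stokes} $r$ times yields, outside $\CH$,
\begin{equation}\label{eq:main}
D^m\Phi_F=I(F,g_0)=(-1)^rI(\LM^rF,g_r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lift}(a)]
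Take $r=d+1\leq k$ and $m=\min(2d,k)+1$. Then $m\geq\min(k,2r-1)$, and $m$ is odd or equal to $k+1$. So \eqref{eq:main} applies, and $\LM^{d+1}F=0$ gives $D^m\Phi_F=0$. As $u$ is arbitrary, $\Phi_F$ is almost-holomorphic of depth at most $\min(2d,k)$.

It remains to bound the pole order of $D^m\Phi_F$ for $m\leq k$. Since $d<k$, only the terms $a^{t-k}b^t$ appear in Lemma~\ref{lem:sing}. By \eqref{eq:abc}, $D^mb^t$ is a combination of monomials $a^ic^jb^{t-i-j}$ with $2i+j=m$ and $i+j\leq t$, hence with $i\geq m-t$. Therefore, for all $m\geq0$,
\begin{equation}\label{eq:pole}
D^m(a^{t-k}b^t)=a^{m-k}\cdot(\text{a polynomial in }a,b,c,u^2).
\end{equation}
Since $a$ is an equation of $\lambda^\perp$, the lift is logarithmic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}(b)]
Take $m=2d$. Write $H=H_{2d}$ and $\eta=\Lambda^dH=(2d)!\,(-u^2/8\pi)^d$, and let $G=\LM^dF=(-1)^dd!\,F_d$, so that $\LM G=0$.

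Suppose that $l=k-2d>0$. By \eqref{eq:g} and \eqref{eq:Lp} we have $g_d=\sum_{j=0}^d\binom{k-d}{j}h_j$, where $h_j=(\Lambda^jH)(\Lambda^{d-j}p_l)$. For $j<d$, the sum $h_j+h_{j+1}$ is $\Lambda$ applied to $(\Lambda^jH)(\Lambda^{d-1-j}p_l)$, a function of type $l-2$ which vanishes at $0$. Lemma~\ref{lem:stokes} gives $I(G,h_j)=-I(G,h_{j+1})$, while $I(G,h_d)=\eta\,\Phi_G$. So \eqref{eq:main} with $r=d$ becomes
\[
D^{2d}\Phi_F=\sum_{j=0}^d(-1)^j\binom{k-d}{j}\eta\,\Phi_G=(-1)^d\binom{k-d-1}{d}\eta\,\Phi_G.
\]

Suppose that $k=2d$. Then $g_i(0)=(k-i)!\sum_{j\leq k-i}(\Lambda^jH)(0)/j!$. Since $e^\Lambda H=c^{2d}$ vanishes at $0$, this is zero for $i\leq d$ and equals $-\eta/d$ for $i=d+1$. Now \eqref{eq:main} with $r=d$, followed by Lemma~\ref{lem:stokes} for $G$ and $g_{d+1}$, gives
\[
D^{2d}\Phi_F=(-1)^dI(G,\Lambda g_{d+1})=-(d-1)!\,\eta\,C_d(0).
\]
In both cases the claim follows, because $\eta\neq0$ when $u^2\neq0$.
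\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}(c)]
The form $F_d$ is modular of weight $k+1-\frac n2-2d<0$, so it has a pole at $\infty$. Choose a non-zero term $q^{\mu}\mathfrak e_\gamma$ of $F_d$ with $\mu<0$ minimal. Write $M=U\oplus K$, let $e,f$ be the standard basis of $U$, and let $\lambda_0\in K'$ represent $\gamma$. Then $\lambda=\lambda_0+e+(\mu-\lambda_0^2/2)f$ is primitive in $M'$, lies in the class $\gamma$, and has $\lambda^2/2=\mu$. Thus $C_d(\lambda)\neq0$, and $C_d(j\lambda)=0$ for $|j|\geq2$. Moreover $C_d(-\lambda)=(-1)^kC_d(\lambda)$, by the action of the center of $\mathrm{Mp}_2(\BZ)$.

Let $Z_0\in\lambda^\perp$ lie on no other hyperplane of $\CH$, and form $a,b,c$ with this $\lambda$. By Lemma~\ref{lem:sing}, near $Z_0$ we have
\[
\Phi_F=(\text{smooth})+\sum_{t<k}\alpha_t\,a^{t-k}b^t+\sum_{t=k}^d\alpha_t\,a^{t-k}b^t\log(ab)
\]
with constants $\alpha_t$, where $\alpha_d=2\beta_dC_d(\lambda)\neq0$. Choose $u$ with $u(Z_0)=\lambda$, so that $c(Z_0)=\lambda^2\neq0$, and let $m>2d$. By \eqref{eq:pole}, the image of the first sum under $D^m$ is smooth. By \eqref{eq:abc}, the image of $a^{t-k}b^t\log(ab)$ is a linear combination of the functions
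\[
(u^2)^i\,c^{m-2i}\,a^{t-k+i}\,b^{t-m+i},\qquad0\leq i\leq m/2,
\]
in which the term $i=0$ has coefficient $\pm t!\,(m-t-1)!$. Since $b=\overline a/\la Z,\overline Z\ra$, the displayed function is $O(|a|^{2t+2i-k-m})$, and for $i=0$ this is its exact order. Hence, as $Z\to Z_0$, the term with $i=0$ and the least $t\geq k$ such that $\alpha_t\neq0$ dominates all others and is unbounded. So $D^m\Phi_F\neq0$ for every $m>2d$.
\end{proof}

\begin{rmk}
The equivariance formula \cite[Theorem 1.5]{OW} is the case $m=r=1$ of \eqref{eq:main}, where $g_1=c\,p_{k-1}$. Indeed, at a point where $u\perp W$, the raising operator $\RO$ in the direction $u$ is the holomorphic derivative along $u$. It sends $a$ to $c$ and $b$ to $0$, and hence $p_{k-2}$ to $-4\pi g_1$. This gives $\LO\,\Lift(F)=-\frac1{2\pi}\RO\,\Lift(\LM F)$ for $k\geq2$.
\end{rmk}

\subsection{Examples for $U\oplus U$}\label{subsec:examples}
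For $M=U\oplus U$ the input is a scalar form of weight $k$ for $\mathrm{SL}_2(\BZ)$. The lift is a function of two points $z_j=x_j+iy_j$ of the upper half-plane, and it is almost-holomorphic when it is a polynomial in $1/y_1,1/y_2$ with holomorphic coefficients. Let $E_2^*=E_2-3/(\pi y)$.

\begin{example}
The form $F=(E_2^*)^3E_4E_6/\Delta$ has $k=4$ and $d=3$. Although $k<2d$, its lift is almost-holomorphic by Theorem~\ref{thm:lift}(a). The series expansion in \cite[Theorem 7.1]{OW} gives an independent check. The sums over $t\geq k$ in that formula are empty. The non-holomorphic factors that remain are $(y_1y_2)^{-t}$ times a polynomial of degree at most $t$ in $y_1,y_2$, and $y_1^{2t-3}(y_1y_2)^{-t}$ for $t=1,2,3$. All of them are polynomials in $1/y_1,1/y_2$.
\end{example}

\begin{example}
The form $F=(j-744)E_2^*$ has $k=2$, $d=1$ and $C_1(0)=0$. By Theorem~\ref{thm:lift}(b), its lift has depth less than $2d$.
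\end{example}

\section{The constant term}
This section is independent of the previous one.

\subsection{The tube domain}
Let $e\in M$ be a non-zero isotropic vector. Choose an isotropic $f\in M_\BQ$ with $\la e,f\ra=1$, and a basis $e_1,\dots,e_n$ of $V=\{e,f\}^\perp\subset M_\BQ$. Then $\CD$ is parametrized by $Z(z)=f+z-\frac12z^2e$, where $z=\sum z_je_j$ runs over one component of $\{\mathrm{Im}(z)^2>0\}\subset V_\BC$. The vectors $u_j=\partial Z/\partial z_j$ give a holomorphic frame of $\CE$. Since $\la Z,\overline Z\ra=2\,\mathrm{Im}(z)^2$, the form $\nu=\partial\log\mathrm{Im}(z)^2$ has components $\nu_j=\la u_j,W\ra$.

By \eqref{eq:DW} we have $D_{u_i}\nu_j=\la e_i,e_j\ra$. So, after a constant change of basis, the commuting derivations $D_{u_i}$ act as the partial derivatives $\partial/\partial\nu_j$. By Taylor's formula, an almost-holomorphic section is therefore of the form $\Phi=P(z,\nu)$ for a \emph{unique} vector-valued polynomial $P$ with holomorphic coefficients. One defines $\ct(\Phi)=P(z,0)$, and $\mathsf{QMod}_{k,s}(\Gamma)$ is the image of $\mathsf{AHMod}_{k,s}(\Gamma)$ under $\ct$.

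\subsection{Injectivity}
\begin{thm}\label{thm:ct}
The map $\ct:\mathsf{AHMod}_{k,s}(\Gamma)\to\mathsf{QMod}_{k,s}(\Gamma)$ is bijective.
\end{thm}
\begin{proof}
Let $\Phi=P(z,\nu)$ be $\Gamma$-invariant with $P(z,0)=0$. For $\gamma\in\Gamma$ we have $\gamma Z(z)=J\cdot Z(\gamma z)$, where $J=\la Z(z),\gamma^{-1}e\ra$. Hence $\mathrm{Im}(\gamma z)^2=|J|^{-2}\,\mathrm{Im}(z)^2$ and $\gamma^*\nu=\nu-\partial\log J$. Invariance says that $\Phi(z)$ is a holomorphic matrix times $\Phi(\gamma z)$. This exhibits $P(z,\nu)$ as a polynomial in $\nu-\partial\log J$ without constant term. By the uniqueness of $P$,
\begin{equation}\label{eq:zero}
P(z,\partial\log J)=0.
\end{equation}

For $\xi\in V$, let $\xi\wedge f$ be the nilpotent endomorphism $v\mapsto\la f,v\ra\xi-\la\xi,v\ra f$. The homomorphism $\xi\mapsto\exp(-\xi\wedge f)$ is polynomial with rational coefficients, so it maps some lattice of full rank in $V$ into $\Gamma$. For $\gamma=\exp(-\xi\wedge f)$ we find $\gamma^{-1}e=e+\xi-\frac12\xi^2f$, and so
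\[
J=1+\la\xi,z\ra+\tfrac14\xi^2z^2,\qquad\partial\log J=\la\xi,dz\ra+O(|\xi|^2)\quad\text{as }\xi\to0.
\]
Fix $z$. After multiplication by a power of $J$, the left side of \eqref{eq:zero} is a polynomial in $\xi$. It vanishes on a lattice, hence identically. If $P(z,-)$ were non-zero, with lowest homogeneous part $P_0\neq0$, then the Taylor series of this polynomial at $\xi=0$ would begin with $P_0(\la\xi,dz\ra)$, which is non-zero because $V$ is non-degenerate. Therefore $P=0$.
\end{proof}

The proof applies unchanged on the complement of a $\Gamma$-invariant divisor. In particular, the lifts in Theorem~\ref{thm:lift}(a) are determined by their constant terms.

\begin{thebibliography}{99}
\bibitem{ABMP} S.~Alexandrov, S.~Banerjee, J.~Manschot and B.~Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. \textbf{24} (2018); arXiv:1606.05495.
\bibitem{BO} S.~Bloch and A.~Okounkov, \emph{The character of the infinite wedge representation}, Adv. Math. \textbf{149} (2000), 1--60.
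\bibitem{Borcherds} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.
\bibitem{BF} J.~H.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.
\bibitem{KM} S.~Kudla and J.~Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990), 121--172.
\bibitem{Miyazaki} T.~Miyazaki, \emph{Derivatives of theta series and regularized theta lifts for $O(n,2)$}, arXiv:2612.41980.
\bibitem{OW} G.~Oberdieck and B.~Williams, \emph{Quasi-modular forms for the orthogonal group and Gromov-Witten theory of Enriques surfaces}, arXiv:2505.09535 (version of May 2025).
\bibitem{Shimura} G.~Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. \textbf{82}, Amer. Math. Soc., 2000.
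\bibitem{Vigneras} M.-F.~Vign\'eras, \emph{S\'eries th\^eta des formes quadratiques ind\'efinies}, in: Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 227--239.
\bibitem{Zemel} S.~Zemel, \emph{Weight changing operators for automorphic forms on Grassmannians and differential properties of certain theta lifts}, arXiv:1403.3567.
\end{thebibliography}

\end{document}
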